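# The jump line on the bimodal side of a codimension-two Vlasov bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The oscillatory instability of a weakly bimodal homogeneous state saturates at small amplitude, and this amplitude jumps when the coupling is increased further. The position of the jump was known from simulations and an order-of-magnitude argument. We locate it rigorously in the Hamiltonian mean-field model. If $\alpha>0$ is the curvature of the profile at zero momentum, the jump precedes the collision of the two unstable eigenvalues by at least a constant times $\alpha^2$, and by at most a constant times $\alpha^{3/2}$. The jump line is therefore tangent to the collision line, and its slope is explicit. The proof derives a second-order version of the Single Wave Model.

## I. Introduction

A weak instability of a homogeneous Vlasov equilibrium usually saturates at the square of its growth rate, as described by the Single Wave Model [1,2]. Yamaguchi and Barré [3] showed that this picture breaks down when the curvature $\alpha$ of the profile at the resonant momentum is small. The continuous bifurcation at the critical coupling $K^{\rm c}$ is then followed by a jump at a coupling $K^{\rm J}$, and the two meet at $\alpha=0$.

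The bimodal side $\alpha>0$ is the less understood one, because the self-consistent equation of [3] does not apply there. Two complex eigenvalues become unstable at $K^{\rm c}$ and collide on the real axis at $K^{\rm col}$. A heuristic cluster-merging argument in [3] places the jump between these points, with $K^{\rm J}-K^{\rm c}$ of order $\alpha$ but no prefactor. In later shear-flow simulations the jump could not be distinguished from the collision [4]. Teles, Pakter and Levin dispute that bifurcation analysis can locate this transition, and advocate an adiabatic mixing theory [5]; see also the reply [6]. On the rigorous side, Bian, Grenier, Huang and Pausader proved that small magnetized steady states are linearly unstable near a marginal profile with a central dip [7]. That result does not follow the nonlinear evolution.

For the Hamiltonian mean-field (HMF) model we prove
$$c_1\alpha^2\le K^{\rm col}-K^{\rm J}\le C_1\alpha^{3/2}.$$
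Thus linear theory does locate the jump, to leading order. The proof has three parts.

i) An energy barrier confines the magnetization for all times. This uses Gardner's rearrangement idea [8], which was applied to HMF stability in [9].

ii) Near the collision, a second-order Single Wave Model governs the resonant layer. We show that its solution grows past an amplitude beyond which a rearrangement inequality prevents it from turning back.

iii) Adiabatic trapping, a classical mechanism [10,11], then carries the magnetization to a value independent of $\alpha$.

Section II states the theorem and Sec. III gives the linear theory. Section IV proves confinement and sets up an amplitude equation, which Sec. V uses to prove the jump. The longer computations are in the appendices.

## II. Model and main result

We write $\langle\cdot\rangle$ for the integral over $(q,p)\in(-\pi,\pi]\times\mathbb R$. The Vlasov equation of the HMF model is
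$$\partial_tf+p\,\partial_qf-h\sin(q-\varphi)\,\partial_pf=0,\qquad h=KM,\qquad Me^{i\varphi}=\langle e^{iq}f\rangle .$$
The one-particle Hamiltonian is $H=p^2/2-h\cos(q-\varphi)$. For solutions invariant under $(q,p)\to(-q,-p)$ we set $\varphi=0$ and let $h$ take either sign.

The normalized reference states are $F(p)=\mathcal F(p^2/2)$, with
$$\mathcal F'(z)=(p_*^2-2z)\rho(z),\qquad \alpha=F''(0)=p_*^2\rho(0).$$
We assume that $\rho>0$ is smooth in $z\ge-1$ and in small $\alpha\geq0$. We also assume that for all $k,n$ and $l\le1$,
$$|\partial_\alpha^l\partial_z^k\rho(z')|\le C_{k,n}(1+z)^{-n}\sqrt{\rho(z)}\qquad(z\ge0,\ |z'-z|\le1).\tag{1}$$
The family $F=A\exp[-\beta_2p^2/2-(\beta_4p^2/2)^2]$ of [3] qualifies, with $\rho=\beta_4^2\mathcal F$.

Put $w(p)=\rho(p^2/2)$ and
$$c=\pi\!\int\! w\,dp,\qquad \frac1{K^{\rm c}}=\pi\!\int\! p^2w\,dp,\qquad \frac1{K^{\rm s}}=\frac1{K^{\rm c}}-cp_*^2,\qquad \delta=\frac1{K^{\rm s}}-\frac1K .$$
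The collision point $K^{\rm col}=K^{\rm s}+O(\alpha^2)$ is defined in Sec. III. Constants depend only on the family unless stated otherwise.

**Theorem.** There are positive constants $\alpha_0,c_1,C_1,C,M_*$ such that the following holds for $0<\alpha<\alpha_0$.

(i) Let $K^{\rm c}\le K\le K^{\rm col}-C_1\alpha^{3/2}$. Every solution with $|f(0)-F|\le\alpha^{7/2}F$ satisfies
$$\sup_{t\ge0}M(t)\le C\alpha^{7/4}(K^{\rm col}-K)^{-1/2}.$$

(ii) Let $K^{\rm col}\le K\le K^{\rm col}+c_1$. For all sufficiently small $\epsilon>0$, the solution with $f(0)=F(1+\epsilon\cos q)$ satisfies $\sup_{t\ge0}M(t)\ge M_*$.

(iii) Let $K^{\rm col}-c_1\alpha^2\le K<K^{\rm col}$. The conclusion of (ii) holds along a sequence $\epsilon\to0$.

The quantity $\sup_tM$ is the infinite-time version of the estimator $M_{\max}$ of [3]. Define $K^{\rm J}$ as the infimum of the $K\ge K^{\rm c}$ for which $\limsup_{\epsilon\to0}\sup_tM\ge M_*$. The bound in (i) is $O(\alpha)$, so the theorem gives the inequalities announced in Sec. I. In particular,
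$$\frac{K^{\rm J}-K^{\rm c}}{K^{\rm c}}=\mathsf s\,\alpha+O(\alpha^{3/2}),\qquad \mathsf s=\left.\frac{\int w\,dp}{w(0)\int p^2w\,dp}\right|_{\alpha=0}.\tag{2}$$
For the family of [3], $\mathsf s=\pi\Gamma(1/4)^2/[\sqrt2\,\beta_4^{3/2}\Gamma(3/4)]$, which is about $4.586$ for $\beta_4=3$.

## III. Linear theory: Eigenvalue collision

### A. The dominant eigenvalue

Eigenvalues are the zeros in ${\rm Re}\,\mu>0$ of
$$D(\mu)=\frac1K+\pi\!\int\!\frac{pF'\,dp}{\mu^2+p^2}=(\mu^2+p_*^2)(c-\mu\chi)-cp_*^2-\delta,\qquad \chi(\mu)=\pi\!\int\!\frac{\mu w\,dp}{\mu^2+p^2}.$$
On the imaginary axis, $D$ vanishes only at $\pm ip_*$ when $K=K^{\rm c}$, and at $0$ when $K=K^{\rm s}$. Thus $K^{\rm c}$ is the critical point.

The function $\chi$ is smooth up to the imaginary axis, and $\chi(0)=\pi^2\rho(0)$. Hence
$$D(\mu)=c\mu^2-\pi^2\alpha\mu-\delta+O(|\mu|^3+\alpha|\mu|^2).\tag{3}$$
On a fixed small interval $[0,\mu_0]$, the function $D+\delta$ is strictly convex and independent of $K$. Its minimum is
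$$\delta^{\rm col}=-\frac{\pi^4\alpha^2}{4c}+O(\alpha^3).$$
This value of $\delta$ defines $K^{\rm col}$.

At $\alpha=\delta=0$ we have $D=\pi\mu^2\int p^2w/(\mu^2+p^2)\,dp$, whose only zero in ${\rm Re}\,\mu\ge0$ is the origin. For small parameters all eigenvalues are therefore small, and by (3) they are $O(\alpha+|\delta|^{1/2})$.

Call a sequence of parameters *admissible* if
$$\alpha\to0^+,\qquad\delta\to0,\qquad\delta\ge\delta^{\rm col}-o(\alpha^2).$$
Let $\lambda$ be an eigenvalue with the largest real part $\gamma$. By (3) and Hurwitz's theorem, $\gamma$ is comparable to $\alpha+|\delta|^{1/2}$ and $\lambda/\gamma\to1$. Along a subsequence,
$$\frac{\pi^2\alpha}{c\gamma}\to b\in[0,2],\qquad \frac{\delta}{c\gamma^2}\to1-b,\qquad d(\mu):=\frac{D(\gamma\mu)}{c\gamma^2}\to(\mu-1)(\mu+1-b).\tag{4}$$
If $\delta\ge\delta^{\rm col}$, then $\lambda$ is real, and is simple or double. Otherwise $\lambda,\bar\lambda$ are a simple pair. All other eigenvalues have smaller real part.

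### B. Solutions emerging from the reference state

The next step is the usual passage from linear to nonlinear instability, as in [12]. Its constants may depend on the parameters.

**Lemma 1.** Fix a late member of an admissible sequence and take $f(0)=F(1+\epsilon\cos q)$. Let $\epsilon\to0$ along any sequence if $\lambda$ is real, and along a suitable one otherwise. Up to a subsequence, time translations and the shift $q\to q+\pi$, the fields converge locally uniformly to the field of a solution defined for all real $t$. As $t\to-\infty$ this field satisfies
$$|h-h^0|+|\dot h-\dot h^0|=O(e^{2\gamma t}),\qquad h^0=\gamma^2\,{\rm Re}\,e^{\lambda t}.$$
The solution is $f=\mathcal F(Z)$, where $Z(t,q,p)$ is the limit of $p(s)^2/2$ as $s\to-\infty$ along the characteristic through $(t,q,p)$.

*Proof.* Put $g=f-F$ and $\hat F(t)=\int F\cos pt\,dp$. Duhamel's formula gives
$$\frac hK=\epsilon\pi\hat F+\pi(t\hat F)*h+\int_0^t(t-s)h(s)\big\langle g(s)\sin q\,\sin(q+p(t-s))\big\rangle ds .$$
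Integration along characteristics gives $\|g(s)\|_{L^1}\le\epsilon+C\int_0^s|h|$.

Let $k+1$ be the multiplicity of $\lambda$. By Laplace inversion, the resolvent kernel is $O((1+t)^ke^{\gamma t})$, and the linear solution is
$$h_{\rm lin}=\epsilon t^ke^{\gamma t}\big[{\rm Re}(Be^{it\,{\rm Im}\lambda})+o(1)\big].$$
Here $B\ne0$, because the Laplace transform of $\hat F$ has positive real part. With $m=\epsilon(1+t)^ke^{\gamma t}$, a continuity argument gives $|h-h_{\rm lin}|\le Cm^2$ as long as $m$ is small.

Translate time by $T$, where $\epsilon|B|T^ke^{\gamma T}=\gamma^2$. For complex $\lambda$, choose $\epsilon$ so that $Be^{iT\,{\rm Im}\lambda}>0$. Energy conservation bounds $\dot h$, so a subsequence of the fields converges, and so do the characteristics.

Finally, expanding the characteristics shows that the limit $f$ differs from the linear solution by $O(e^{2\gamma t})$, with rapid decay in $p$. The estimate on $\dot h=-K\langle p\sin q\,f\rangle$ follows. ∎

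## IV. Nonlinear theory: Confinement and amplitude equation

### A. The energy barrier

Let $Z\geq0$ be any function equimeasurable with $p^2/2$. Define
$$\Phi=\int_Z^H(H-z)(2z-p_*^2)\rho(z)\,dz.$$
If $\mathcal G'=\mathcal F$ and $\mathcal G(\infty)=0$, then $\Phi=(H-Z)\mathcal F(Z)-\mathcal G(H)+\mathcal G(Z)$. Expanding $\langle\mathcal G(H)\rangle$ in $h$ gives
$$\langle\Phi\rangle=\langle H\mathcal F(Z)\rangle-\langle p^2F/2\rangle+\frac{h^2}{2K^{\rm s}}+O(h^4).$$

Suppose that $|f(0)-F|\le\epsilon F$, and let $Z$ be $p^2/2$ transported from time $0$. Then $|f-\mathcal F(Z)|\le\epsilon\mathcal F(Z)$ at all times. The energy $\langle Hf\rangle+h^2/2K$ is conserved and bounds the kinetic energy. Therefore
$$2\langle\Phi\rangle=\delta h^2+O(h^4+\epsilon).\tag{5}$$
The same identity holds with $\epsilon=0$ for the solutions of Lemma 1.

*Proof of Theorem (i).* Let $z_*=p_*^2/2$. We have $\Phi\ge0$ unless $\min(H,Z)<z_*$, and this exceptional set has area $O(\sqrt{\alpha+h})$.

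On that set $\Phi\ge-C(\alpha+h)^3$. For $H\le3z_*$ this is immediate, since the integrand contributes negatively only for $-h\le z<z_*$. For $Z<z_*$ and $H>3z_*$ it follows from $\partial_H\Phi=\mathcal F(Z)-\mathcal F(H)\ge0$.

In the range of (i) we have $-\delta\ge C^{-1}(K^{\rm col}-K)$. With $\epsilon=\alpha^{7/2}$, Eq. (5) therefore gives
$$(K^{\rm col}-K)\,h^2\le C(\alpha+h)^{7/2}$$
while $h\le1$. If $C_1$ is large, this excludes $h=\alpha$. By continuity $h<\alpha$ for all times, and the same inequality gives the claimed bound. ∎

### B. An amplitude equation with controlled remainders

From now on, $f$ is a solution given by Lemma 1. The function $\zeta=H-Z$ obeys
$$(\partial_t+p\partial_q-h\sin q\,\partial_p)\zeta=-\dot h\cos q,\tag{6}$$
so $|\zeta|\le\int_{-\infty}^t|\dot h|$.

Let $R'=\rho$ and $S'=R$, both vanishing at infinity. Set
$$T_1=R(H)-R(Z),\qquad T_2=2[S(H)-S(Z)-\zeta R(Z)].$$
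To leading order these equal $\rho\zeta$ and $\rho\zeta^2$. We introduce a modified amplitude $a$, together with four auxiliary quantities:
$$ca=-\langle R(Z)\cos q\rangle,\qquad Y=c(a-h),\qquad W=\langle T_2\rangle,$$
$$X=\langle\rho(Z)p^2\zeta^2\rangle,\qquad U=\langle\sqrt{\rho(Z)}\,|\zeta|\rangle .$$

**Lemma 2** (Appendix A). Let $V(t)\ge\int_{-\infty}^t|\dot h|$ be nondecreasing and small, and put $\sigma=(\alpha+|\delta|^{2/3}+V)^{1/2}$. Then
$$X\le C\sigma^3V^2,\qquad U+|Y|\le C\sigma V,\qquad |\dot h|+|\dot a|\le C(\sqrt X+VU),\tag{7}$$
$$X=\delta h^2+p_*^2W+O\big(\langle\sqrt{\rho(Z)}(|h|+|\zeta|)\zeta^2\rangle+h^4\big),\tag{8}$$
$$c\ddot a=\delta h-p_*^2Y+N+O(V^3).\tag{9}$$
Here
$$Y=\langle T_1\cos q\rangle+O(V^3),\qquad N=-\langle T_2\cos q\rangle-\tfrac32h\langle T_1\cos2q\rangle=O(\sigma V^2).$$
If also $\int_{-\infty}^t|\dot a|\le V$, then
$$c\dot a^2=\delta h^2+p_*^2W+O(\mathcal R),\qquad(\dot h-\dot a)^2\le C\mathcal R,\tag{10}$$
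where $\mathcal R=\sigma(|\delta|V^2+p_*^2W+V^3)$.

The term $p_*^2W$ in (10) is nonnegative. Stirring the dip of the profile supplies energy to the wave, and this drives the jump.

### C. The adiabatic state

Let
$$j(E)=\frac1{2\pi}\int_{-\pi}^\pi\sqrt{2(E+\cos q)_+}\,dq,$$
so that $\{p^2/2-\cos q<E\}$ has area $4\pi j(E)$. For $h>0$, the rearrangement of $p^2/2$ that increases with $H$ is $Z_{\rm ad}=h\,j(H/h)^2/2$. Write $\zeta_{\rm ad}=H-Z_{\rm ad}$ at $h=1$. This function is bounded and $O(p^{-2})$.

**Lemma 3** (Appendix E). We have
$$W_{\rm ad}:=\langle\zeta_{\rm ad}^2\rangle>2.64,\qquad \langle\zeta_{\rm ad}\cos q\rangle<0,$$
$$N_{\rm ad}:=-\langle\zeta_{\rm ad}^2\cos q\rangle-\tfrac32\langle\zeta_{\rm ad}\cos2q\rangle>0 .$$

The only part of $W$ that depends on the arrangement of $Z$ is $-2\langle HR(Z)\rangle$. Since $-R$ is positive and decreasing, $Z_{\rm ad}$ minimizes it. Rescaling and Fatou's lemma give
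$$W\ge\big(W_{\rm ad}-o(1)\big)\rho(0)\,h^{5/2}\qquad(h\to0^+).\tag{11}$$

**Lemma 4** (Appendix D). Consider fields $h_n$ on $t\le0$, integrable and vanishing at $-\infty$, with
$$h_n(0)=1,\qquad\int|\dot h_n|\le C,\qquad|\dot h_n|\le e_n\to0.$$
Suppose that for each $\theta>0$ and large $n$ there is a time $t_n\ge-C_\theta/e_n$ such that $\int_{-\infty}^{t_n}|\dot h_n|\le\theta$, and $h_n\ge c_\theta>0$ on $[t_n,0]$. Then $\zeta_n(0)\to\zeta_{\rm ad}$ locally in measure.

## V. Nonlinear theory: The jump

Take an admissible sequence and, for each member, a solution from Lemma 1. We show that along a subsequence $\sup h\ge h_*/2$, where $h_*>0$ depends only on the family.

This proves (ii) and (iii), with $M_*=h_*/(4K^{\rm s}|_{\alpha=0})$. Indeed, if they failed for every choice of $\alpha_0$ and $c_1$, the counterexamples would form an admissible sequence. Lemma 1 would then give solutions with $|h|\le KM_*<h_*/2$.

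### A. The critical layer

In this subsection and in Appendices B and C, we measure $t$ in units of $1/\gamma$, $p$ in units of $\gamma$, and $h,a,\zeta$ in units of $\gamma^2$. Equation (6) keeps its form. The limiting system couples it to
$$\ddot h+(b-1)h=-\frac b{\pi^2}\langle\zeta\cos q\rangle .\tag{12}$$
This is a Single Wave Model of second order in time. The collision corresponds to $b=2$.

To give (12) a precise meaning, define the real Fourier transforms
$$u_k(t,\eta)=-\pi^{-2}\langle\zeta e^{i(kq-\eta p)}\rangle=u_{-k}(t,-\eta).$$
They satisfy
$$\partial_tu_k+k\partial_\eta u_k=\tfrac12h\eta\,(u_{k+1}-u_{k-1})+2\dot h\,\delta_{|k|,1}\,\delta_{\rm Dirac}(\eta).\tag{13}$$
We read $-\pi^{-2}\langle\zeta\cos q\rangle$ as the mean of the two limits $u_1(t,0^\pm)$. Then (12) becomes
$$\ddot h-b\dot h+(b-1)h=bI,\qquad I(t)=u_{-1}(t,0^+).\tag{14}$$

Let $t_1=\frac12\ln14$.

**Proposition 1** (Appendix C). Let $0\le b\le2$ and $T\le t_1$. Suppose $h$ solves (13)–(14) on $(-\infty,T]$, with $h$ and $\dot h$ equal to $e^t+O(e^{2t})$. Then
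$$0.45e^t\le\dot h\le1.55e^t.$$
If $T=t_1$, then $h(t_1)>3.54$.

**Proposition 2** (Appendix B). Along a subsequence, the rescaled Vlasov fields converge in $C^1_{\rm loc}(-\infty,t_1]$ to such a solution. They satisfy $|\dot h|\le2e^t$ and $|\dot a-\dot h|\le o(1)e^t$ for $t\le t_1$.

### B. Growth driven by the dip

We return to the original units. At the end of the previous stage,
$$h>3.54\gamma^2,\qquad\dot h>0,\qquad\dot a>0,$$
and the total variations of $h$ and $a$ are $O(\gamma^2)$.

Let $h_2=\vartheta(\alpha+|\delta|^{2/3})$, where the small constant $\vartheta$ is chosen below. Note that $\gamma^2\le C_\vartheta h_2^{3/2}$. Follow the solution as long as $\dot h>0$, $\dot a>0$ and $h\le h_2$. During this time all of Lemma 2 applies with $V=C_0h$.

Put $Q=\delta h^2+p_*^2W$. If $\delta<0$, then $1\le b\le2$, and (4), (11) and Lemma 3 give
$$\frac{|\delta|h^2}{p_*^2W}\le\frac{b-1}b\,\frac{\pi^2}{2.64\sqrt{3.54}}+o(1)<0.995 .$$
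This is where the numerical constants are needed. For either sign of $\delta$ we conclude that
$$CQ\ge|\delta|h^2+p_*^2W,\qquad CQ\ge(|\delta|+\alpha\sqrt h)h^2 .$$

Since $h\le h_2$, we have $\sigma h\le C\sqrt\vartheta\,(|\delta|+\alpha\sqrt h)$, as one sees by treating $\alpha\ge|\delta|^{2/3}$ and $\alpha<|\delta|^{2/3}$ separately. Hence $\mathcal R\le(C\sqrt\vartheta+o(1))Q$. Also $h^{7/2}\le CQ$.

Fix $\vartheta$ small. Then (10) yields
$$\dot h\ge\dot a/2,\qquad\dot a\ge c_2a^{7/4}.\tag{15}$$
Neither derivative can vanish, so $h$ reaches $h_2$ at a finite time $t_2$.

### C. Adiabatic growth

For $t\ge t_2$, follow the solution as long as
$$a\le h_*,\qquad \dot a\ge c_3a^{7/4},\qquad\int_{-\infty}^t|\dot h|\le C_3a,\tag{16}$$
where $c_3\le c_2/2$ and $C_3\ge4C_0$ will be chosen below.

Apply (7) with $V=C_3a$. With constants that may depend on $C_3$, it gives
$$h=a\big(1+O(\sqrt a)\big),\qquad X=O(a^{7/2}),\qquad\sup_{s\le t}|\dot h(s)|=O(a^{7/4}).$$
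By (15) and (16), growth from any fixed fraction of $a$ up to $a$ takes a time $O(a^{-3/4})$. Such a fraction lies beyond the critical-layer stage when $a$ is small, because $\gamma^2=O(a^{3/2})$.

Now measure the field in units of $h(t)$, momentum in units of $h(t)^{1/2}$ and time in units of $h(t)^{-1/2}$. Along any sequence of parameters and times with $a\to0$, Lemma 4 applies with $e_n=Ca^{1/4}$. The tails are uniformly small, since
$$\big\langle\mathbf 1_{|p|>L\sqrt h}\sqrt{\rho(Z)}\,|\zeta|\big\rangle\le C\big(X/(L\sqrt h)\big)^{1/2}=O(L^{-1/2}h^{3/2}).$$
The rescaled function $\sqrt{\rho(Z)}\,\zeta$ is bounded, and it therefore converges in $L^1$ to $\sqrt{\rho(0)}\,\zeta_{\rm ad}$. Consequently $Y/h^{3/2}$, $W/h^{5/2}$, $N/h^{5/2}$ and the rescaled remainder in (8) converge to their adiabatic values. These limits do not depend on $c_3$ or $C_3$.

We also have $\alpha\le Ch$, $\delta\le Ch^{3/2}$ and $\delta h\ge-C\alpha^2h\geq-Ch^3$. Lemma 3 and (7)–(9) thus give
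$$\ddot a\ge c_4a^{5/2},\qquad|\dot h|\le C_4a^{7/4},\tag{17}$$
provided $h_*$ is small enough in terms of $c_3$ and $C_3$. The constants $c_4$ and $C_4$ are independent of $c_3$ and $C_3$.

Integrating the first inequality from $t_2$ gives $\dot a\ge c_5a^{7/4}$, with $c_5=\min(c_2,\sqrt{4c_4/7})$. The second then gives
$$\int_{-\infty}^t|\dot h|\le(2C_0+C_4/c_5)\,a.$$
Choose $c_3=c_5/2$ and $C_3=4C_0+2C_4/c_5$, and then choose $h_*$. The last two conditions in (16) are strictly improved, so they never fail.

Hence $a$ reaches $h_*$ in finite time, and at that time $h\ge h_*/2$. This completes the proof of the theorem. ∎

## VI. Conclusions

On the bimodal side, the jump line lies strictly before the collision line and is tangent to it, with the slope (2). On all but a fraction $O(\sqrt\alpha)$ of the interval from $K^{\rm c}$ to $K^{\rm col}$, small perturbations keep the magnetization small forever, although the state is linearly unstable. At the collision, every sufficiently small cosine perturbation produces a magnetization bounded below independently of $\alpha$.

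Several questions remain open.

- The theorem treats a single harmonic, whereas the simulations of [3,5,6] include a second one.
- It concerns the largest magnetization reached. It does not describe the final state, or prove trapping scaling near $K^{\rm c}$.
- The exact order of $K^{\rm col}-K^{\rm J}$, between $\alpha^2$ and $\alpha^{3/2}$, is undetermined. In this window the outcome may depend on the perturbation, which would be compatible with the coexistence reported in [5].

## Appendix A: Proof of Lemma 2

Taylor remainders are estimated using (1), $|h|,|\zeta|\le V$ and $|p^2/2-Z|\le2V$. Let $W_0=\langle\rho(Z)\zeta^2\rangle$, so that $W_0=W+O(V^2U)$.

**Size estimates.** Split the integral $U$ at $|p|=P$, use Cauchy–Schwarz, and optimize in $P$. This gives
$$U\le C(VX)^{1/3},\qquad U^2\le C(W_0X)^{1/2}.\tag{A1}$$
Equation (8) follows from (5), because
$$2\Phi=(2Z-p_*^2)\rho(Z)\zeta^2+O(\sqrt{\rho(Z)}|\zeta|^3),\qquad2Z=p^2-2h\cos q-2\zeta.$$
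Since $W\le CVU$, Eqs. (8) and (A1) give
$$X\le|\delta|V^2+C(\alpha+V)V^{4/3}X^{1/3}+CV^4.$$
The bounds on $X$ and $U$ follow. The formula for $Y$, and with it the bound on $Y$, follows from $-\langle R(H)\cos q\rangle=ch+O(h^3)$.

Functions of $Z$ are transported by the flow, and functions of $H$ are even in $p$. Therefore
$$c\dot a=\langle p\sin q\,R(Z)\rangle=-\langle p\zeta\sin q\,\rho(Z)\rangle+O(VU),$$
$$\dot h=K\langle p\zeta\sin q\,\mathcal F'(Z)\rangle+O(VU).\tag{A2}$$
Cauchy–Schwarz completes the proof of (7).

**The second-order equation.** Differentiating once more gives $c\ddot a=\langle(p^2\cos q-h\sin^2q)R(Z)\rangle$. Insert $p^2=2H+2h\cos q$, and use $\mathcal F=(p_*^2-2z)R+2S$ in $h/K=\langle\mathcal F(Z)\cos q\rangle$. We obtain the exact identity
$$c\ddot a+cp_*^2a+\frac hK=\langle(2S(H)-T_2)\cos q\rangle+\frac h2\langle R(Z)\rangle+\frac{3h}2\langle(R(H)-T_1)\cos2q\rangle .$$
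Here $\langle R(Z)\rangle=2\pi\int R(p^2/2)\,dp=-2/K^{\rm c}$. The right side is therefore $h/K^{\rm c}+N+O(h^3)$, which proves (9).

**The first integral.** By (6), $\dot W=-2\dot h\langle T_1\cos q\rangle$. Together with (9), this gives
$$\frac d{dt}\Big[c^2\dot a^2-\delta(ch^2+2hY)+p_*^2Y^2-(cp_*^2+\delta)W\Big]=O\big((|\dot a|+|\dot h|)\sigma V^2\big).$$
Integrate from $-\infty$. The terms $\delta hY$ and $\delta W$ are $O(\sigma|\delta|V^2)$. By (A1) and (8),
$$p_*^2Y^2\le Cp_*(p_*^2W_0+X)+CV^6\le C\mathcal R.$$
This proves the first relation in (10).

For the second, put $\xi=p\zeta+\dot a\sin q$. By (A2), (8) and the first relation,
$$\langle\rho(Z)\xi^2\rangle=X-c\dot a^2+O(|\dot a|VU+V\dot a^2)=O(\mathcal R).$$
Substitute $p\zeta=\xi-\dot a\sin q$ in the formula for $\dot h$, and use $-K\langle\mathcal F'(Z)\sin^2q\rangle=1+O(|\delta|+V)$. This gives $\dot h=\dot a+O(\sqrt{\mathcal R})$. ∎

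## Appendix B: Proof of Proposition 2

Work on the largest interval $(-\infty,T]$, with $T\le t_1$, on which $|\dot h|\le2e^t$. It is nonempty by Lemma 1. All estimates below are uniform along the sequence.

**Preliminary bounds.** Let
$$\zeta^{(0)}=-\int_0^\infty\dot h(t-\tau)\cos(q-p\tau)\,d\tau.$$
The difference $\zeta-\zeta^{(0)}$ is transported with source $h\sin q\,\partial_p\zeta^{(0)}$. By Plancherel's theorem and conservation of area,
$$\|\zeta^{(0)}\|_{L^2}\le Ce^t,\qquad\|\zeta-\zeta^{(0)}\|_{L^2}\le Ce^{2t}.$$
Equations (8) and (7) now give $|\dot a|\le Ce^t$ in rescaled units. So (10) applies, and
$$|a-h|+|\dot a-\dot h|\le o(1)e^t.$$

**An identity containing the exact spectral function.** For ${\rm Re}\,\mu>0$, let
$$\psi_\mu=\int_0^\infty e^{-\mu\eta}\cos(q+p\eta)\,d\eta,\qquad\text{so that}\quad p\partial_q\psi_\mu=\mu\psi_\mu-\cos q .$$
In the original units, define
$$A_\mu=c(\dot a+\mu a)-(\mu^2+p_*^2)\big(\chi h+\langle\zeta w\psi_\mu\rangle\big).$$
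Equations (6) and (9), with $Y=\langle w\zeta\cos q\rangle+O(\sigma V^2)$, give
$$(\partial_t-\mu)A_\mu=-D(\mu)h+(\mu^2+p_*^2)\,h\,\langle\zeta\sin q\,\partial_p(w\psi_\mu)\rangle+O(\sigma V^2).$$

Rescale $\mu$ by $\gamma$ and $A_\mu$ by $c\gamma^3$. Uniformly for $|\mu-1|\le1/2$, we get
$$A_\mu=\dot h+(\mu-b)h-\frac b{\pi^2}\langle\zeta\psi_\mu\rangle+o(1)e^t,\tag{B1}$$
$$(\partial_t-\mu)A_\mu=-d(\mu)h+\mathcal N_\mu,\qquad\mathcal N_\mu=\frac b{\pi^2}h\langle\zeta\sin q\,\partial_p\psi_\mu\rangle+o(1)e^{2t}.$$

Let $h^1=h-h^0$, and write $\lambda$ for the rescaled eigenvalue. Integration from $-\infty$ gives
$$A_\mu=\frac12\sum_{\nu=\lambda,\bar\lambda}\frac{d(\mu)}{\mu-\nu}e^{\nu t}+\int_{-\infty}^te^{\mu(t-s)}\big[\mathcal N_\mu-d(\mu)h^1\big]ds .\tag{B2}$$
This holds first for ${\rm Re}\,\mu<1$, and then on the whole disk by analyticity. By (4), the sum equals $\dot h^0+(\mu-b)h^0+o(1)e^t$.

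**Uniform control of the linear stage.** Since $\langle\zeta^{(0)}\psi_\mu\rangle=0$, we have $\langle\zeta\psi_\mu\rangle=O(e^{2t})$. Comparing (B1) and (B2),
$$\dot h^1+(\mu-b)h^1+d(\mu)\int_{-\infty}^te^{\mu(t-s)}h^1ds=\mathcal E_\mu ,$$
where $\mathcal E_\mu$ is analytic in $\mu$ and $|\mathcal E_\mu|\le o(1)e^t+Ce^{2t}$.

If $b<2$, take $\mu=\lambda=1$ and integrate the resulting first-order equation. If $b=2$, then $d$ has two zeros tending to $1$. Take the divided difference at these zeros, or the derivative if they coincide. This isolates $h^1$, and Cauchy's estimate bounds the right side. In both cases
$$|h^1|+|\dot h^1|\le o(1)e^t+Ce^{2t}.$$
In particular, $T$ is bounded below along the sequence.

**Passage to the limit.** Extract a subsequence along which $T$ converges and the fields converge uniformly. The characteristics then converge. Hence $\zeta$ converges weakly in $L^2$, locally uniformly in time.

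At $\mu=\lambda$, Eqs. (B1) and (B2) show that $\dot h$ converges locally uniformly too. The limit satisfies
$$\dot h+(1-b)h=(2-b)e^t+\frac b{\pi^2}\Big[\langle\zeta\psi_1\rangle+\int_{-\infty}^te^{t-s}h\langle\zeta\sin q\,\partial_p\psi_1\rangle ds\Big].$$

Put $B=\int_0^\infty e^{-\eta}u_{-1}\,d\eta=-\pi^{-2}\langle\zeta\psi_1\rangle$. By (13),
$$\dot B=B-I+\pi^{-2}h\langle\zeta\sin q\,\partial_p\psi_1\rangle.$$
The bracket above therefore equals $\pi^2\int_{-\infty}^te^{t-s}I\,ds$. Applying $\partial_t-1$ gives (14).

Proposition 1 now bounds the limiting $\dot h$ by $1.55e^t$. So the condition $|\dot h|\le2e^t$ cannot be saturated, and $T=t_1$ for all late members. ∎

## Appendix C: Proof of Proposition 1

Fix $t$, and suppose that $0\le h(s)\le m_0e^s$ and $0\le\dot h(s)\le m_1e^s$ for $s\le t$. We use the norm $\|u\|^2=\sum_k\int_0^\infty u_k^2\,d\eta$. By the symmetry of $u$, the homogeneous part of (13) preserves it.

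**Expansion in the coupling term.** Write $u=u^{(0)}+u^{(1)}+r$, where $u^{(0)}$ and $u^{(1)}$ are the first two Duhamel iterates about free transport. For $\eta>0$, their only nonzero components satisfy
$$u_1^{(0)}=2\dot h(s-\eta),\qquad|u_0^{(1)}|\le m_0m_1e^{2s-\eta}\frac\eta2,\qquad|u_2^{(1)}|\le m_0m_1e^{2s-\eta}\frac{\eta^2}4 .$$
The squared norm of the source for $r$ is at most
$$\frac{m_0^4m_1^2e^{6s}}4\int_0^\infty\eta^2e^{-2\eta}\Big[\Big(\frac\eta2+\frac{\eta^2}4\Big)^2+\frac{\eta^2}4+\frac{\eta^4}{16}\Big]d\eta=\frac{99}{256}m_0^4m_1^2e^{6s}.$$
Hence $\|r(s)\|\le(\sqrt{11}/16)\,m_0^2m_1e^{3s}$.

**Estimate of $I$.** Integrate (13) along characteristics, first for $k=-1$ and then for $k=0,-2$. This gives
$$\begin{aligned}I(t)=\frac14\int_0^\infty\! d\tau\,h(t-\tau)\int_0^\tau\! d\eta\,\eta\,h(t-\eta)\Big[&\eta\,(u_1-u_{-1})(t-\tau,\eta)\\&-(2\tau-\eta)(u_{-1}-u_{-3})(t-\tau,2\tau-\eta)\Big].\end{aligned}$$
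The contribution $I_2$ of $u^{(0)}$ is the familiar cubic echo term [13]. It satisfies
$$0\le I_2\le m_0^2m_1e^{3t}/128.$$

The iterate $u^{(1)}$ does not contribute, since its indices are even. For the contribution of $r$, note that the two occurrences of $r_{-1}$ involve disjoint ranges of the Fourier variable. Also $\eta^2+(2\tau-\eta)^2\le4\tau^2$. Cauchy–Schwarz in $\eta$ gives
$$|I-I_2|\le\frac{\sqrt{22}}{64}m_0^4m_1e^{5t}\int_0^\infty2\tau e^{-4\tau}\Big(\int_0^\tau\eta^2e^{-2\eta}d\eta\Big)^{1/2}d\tau .$$
By Cauchy–Schwarz in $\tau$, the last integral is at most $(8\cdot432)^{-1/2}$. Thus
$$|I-I_2|\le m_0^4m_1e^{5t}/800 .$$

**Continuity argument.** Put $h=e^ty$ and $x=e^{2t}/14\le1$. Equation (14) reads
$$\ddot y+(2-b)\dot y=be^{-t}I.$$
Consider the bounds
$$|y-1|\le x/8,\qquad|y+\dot y-1|\le0.55x .\tag{C1}$$
They hold near $t=-\infty$, by the estimates above with $m_0,m_1\to1$.

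While they hold, we may take $m_0=1+x/8$ and $m_1=1+0.55x$. By convexity on $[0,1]$,
$$m_0^2m_1\le1+0.97x,\qquad m_0^4m_1\le1+1.49x.$$
It follows that
$$2e^{-t}|I|\le0.22x+0.71x^2+0.74x^3,\qquad2e^{-t}I\ge-0.49x^2-0.74x^3 .$$
Use $0\le b\le2$ and $\int_{-\infty}^tx^k\,ds=x^k/(2k)$. Integrating gives $|\dot y|\le0.411x$ and $|y-1|\le0.12x$. These strictly improve (C1), which therefore holds up to $T$.

The lower bound on $I$ gives
$$y\ge1-\frac{0.49}{16}-\frac{0.74}{36}>0.948.$$
Hence $h(t_1)>0.948\sqrt{14}>3.54$. ∎

## Appendix D: Proof of Lemma 4

We need adiabatic invariance across the separatrix without any bound on $\ddot h$. The argument is ergodic, in the spirit of Kasuga's theorem [14].

Fix $\phi\in C_c^\infty(\mathbb R)$. Put $g=\phi(Z)$, $G_h=\phi(Z_{\rm ad})$ and $k_h=\partial_hG_h$. Since $j'$ has only a logarithmic singularity, $k_h$ belongs to $L^2$ and depends continuously on $h>0$.

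Differentiating the area enclosed by a level curve with respect to $h$ gives the orbit average
$$\overline{\cos q}=\frac{j(E)}{2j'(E)}-E,\qquad E=H/h.\tag{D1}$$
Consequently $k_h$ has zero average on almost every pendulum orbit.

The functions $g$ and $G_h$ have the same constant $L^2$ norm, and $G_h$ is invariant under the flow with $h$ frozen. Hence
$$\frac d{dt}\|g-G_h\|_{L^2}^2=-2\dot h\,\langle g\,k_h\rangle .$$

The pendulum frequency is analytic and nonconstant on each family of orbits. So $k_h$ has continuous spectral measure for the frozen flow. By Wiener's theorem, the average of $|\langle gk_h\rangle|$ over a time $T$ of frozen evolution is at most $\omega(T)\|g\|_{L^2}$, where $\omega(T)\to0$. Scaling and continuity make this uniform for $c_\theta\le h\le C$.

On a time window of fixed length $T$, the true flow approaches the frozen one as $e_n\to0$. Cutting $[t_n,0]$ into such windows gives
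$$\int_{t_n}^0|\dot h\,\langle gk_h\rangle|\,dt\le C\,e_n(|t_n|+T)\big(\omega(T)+o(1)\big).$$

At time $t_n$, both $Z$ and $Z_{\rm ad}$ lie within $O(\theta)$ of $p^2/2$, so $\|g-G_h\|_{L^2}=O(\theta)$. Let $n\to\infty$, then $T\to\infty$, then $\theta\to0$. We obtain $\phi(Z_n(0))\to\phi(Z_{\rm ad})$ in $L^2$. Since $\zeta_n$ is bounded, choosing $\phi(z)=z$ on a large interval proves the lemma. ∎

## Appendix E: Proof of Lemma 3

Take $h=1$. Then $\zeta_{\rm ad}=E-j^2/2$ and the area element is $4\pi\,dj$. Besides (D1), we use
$$2E\,\overline{\cos q}+\tfrac12+\tfrac32\overline{\cos2q}=0,$$
which says that $d^2\cos q/dt^2$ has zero orbit average. These identities give
$$\langle\zeta_{\rm ad}\cos q\rangle=4\pi\!\int\!\Big(E-\frac{j^2}2\Big)\Big(\frac j2dE-E\,dj\Big),$$
$$N_{\rm ad}=4\pi\!\int\!\Big(E^2-\frac{j^4}4\Big)\Big(\frac j2dE-E\,dj\Big)+2\pi\!\int\!\Big(E-\frac{j^2}2\Big)dj .$$

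**Reduction to finite integrals.** For a polynomial $P(E,j)$ odd in $j$, let $[P]$ be the constant term in the large-$L$ expansion of $\int_{-1}^LP\,dE$. All other terms are half-integer powers of $L$. Integration by parts therefore produces no constant boundary term.

The function $(2\pi)^{-1}\int\sqrt{2(E+\cos q)}\,dq$ is analytic in the upper half-plane. Its boundary value is $j+il$, where $l(E)=j(-E)$. Apply Cauchy's theorem on a large half-disk and take real parts. The arc contributes no constant term, so
$$[E^kj]=0,\qquad[j^3]=3\int_{-1}^1jl^2\,dE,\qquad[j^5]=\int_{-1}^1(10j^3l^2-5jl^4)\,dE .$$
Integrating by parts, we find
$$W_{\rm ad}=\frac{4\pi}3[j^3],\qquad\langle\zeta_{\rm ad}\cos q\rangle=-\frac54W_{\rm ad},\qquad N_{\rm ad}=-\frac{7\pi}{10}[j^5].$$

**Lower bound on $W_{\rm ad}$.** With $E=2x-1$, the pendulum action is
$$j=J(x)=x\,{}_2F_1(\tfrac12,\tfrac12;2;x)=x+\frac{x^2}8+\frac{3x^3}{64}+\cdots,$$
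and $l=J(1-x)$. All coefficients are positive, so with $v=1-x$,
$$W_{\rm ad}\ge8\pi\int_0^1\Big(x+\frac{x^2}8+\frac{3x^3}{64}\Big)\Big(v^2+\frac{v^3}4+\frac{7v^4}{64}\Big)dx .$$
By the Beta integral, the three terms of the first factor contribute more than $0.09947$, $0.00481$ and $0.00088$. Hence $W_{\rm ad}>2.64$.

**Sign of $N_{\rm ad}$.** Both $j$ and $l$ solve $x(1-x)J''=J/4$. Their Wronskian is therefore constant, and equals $4/\pi$.

Put $\Sigma=j+l$, $\theta=j/\Sigma$ and $\Theta=\theta(1-\theta)$. Then $dx=(\pi/4)\Sigma^2d\theta$. Symmetrizing under $x\to1-x$ gives
$$N_{\rm ad}=\frac{7\pi^2}8\int_0^1\Sigma^7\,\Theta(1-5\Theta)\,d\theta .$$
The function $\Theta(1-5\Theta)$ has zero integral. It is negative on a central interval and positive outside it. The function $\Sigma$ is strictly convex and symmetric in $x$, so it increases strictly with $|\theta-1/2|$. Therefore $N_{\rm ad}>0$. ∎
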